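\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\title{A short proof of the Bondy-type theorem\\ for rainbow pancyclicity in graph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the following theorem of Chen and
Zhang. If $n$ graphs $G_1,\ldots,G_n$ on the same $n$ vertices admit a
rainbow Hamilton cycle and
\[
  \sum_v\min_i d_{G_i}(v)\ge\left\lceil\frac{n^2}{2}\right\rceil-1,
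\]
then they admit rainbow cycles of all lengths from $3$ to $n$, or they all
equal one balanced complete bipartite graph.

The proof is by induction on $n$. Outside the bipartite case there is a
rainbow cycle of length $n-1$. If a shorter length is missing, then deleting
the vertex and the color omitted by this cycle preserves the degree
condition. This replaces the switching and stability analysis of the
original proof.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. A \emph{graph system of order $n$} is a
family $\G=(G_1,\ldots,G_n)$ of $n$ graphs, its \emph{members}, on one set
$V$ of $n$ vertices. The indices are called \emph{colors}. A \emph{rainbow
coloring} of a path or cycle gives its edges distinct colors, each edge lying
in the member of its color. A path or cycle is \emph{rainbow} if it has such
a coloring, and $\G$ is \emph{rainbow pancyclic} if it has a rainbow $C_\ell$
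whenever $3\le\ell\le n$. The \emph{system degree} of a vertex $v$ and the
sum of these degrees are
\[
  \delta(v)=\min_i d_{G_i}(v),\qquad S(\G)=\sum_{v\in V}\delta(v).
\]
Call $\G$ \emph{exceptional} if $n$ is even and all members equal the same
complete bipartite graph $K_{X,Y}$ with $|X|=|Y|=n/2$.

Bondy \cite{Bondy1971} proved that $K_{n/2,n/2}$ is the only non-pancyclic
Hamiltonian graph with $n$ vertices and at least $n^2/4$ edges. For graph
systems, Joos and Kim \cite{Joos2020} showed that a rainbow Hamilton cycle
exists when all system degrees are at least $n/2$. Following work of Cheng,
Wang and Zhao \cite{Cheng2021}, Li, Li and Li \cite{LiLiLi2024} showed that
such a system is rainbow pancyclic or exceptional. The same conclusion was
reached by Li, Wang and Yan \cite{LiWangYan2026} under an Ore-type condition
on system degrees, and by Ma, Guo, Liu and Hong \cite{MaGuoLiuHong2026} when
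each member satisfies Ore's condition.

Chen and Zhang \cite{ChenZhang2026} found a counterpart of Bondy's theorem
itself, in which the Hamilton cycle is given and only the sum of the system
degrees is restricted. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Chen and Zhang \cite{ChenZhang2026}]\label{thm:main}
Let $\G$ be a graph system of order $n\ge3$ with a rainbow Hamilton cycle. If
\begin{equation}\label{eq:main}
  S(\G)\ge\left\lceil\frac{n^2}{2}\right\rceil-1,
\end{equation}
then $\G$ is rainbow pancyclic or exceptional.
\end{theorem}

Since $S(\G)$ is an integer, \eqref{eq:main} is equivalent to
$2S(\G)\ge n^2-2$.

The proof in \cite{ChenZhang2026} treats $S(\G)\ge n^2/2$ first and equality
in \eqref{eq:main} afterwards. Both parts are divided according to the
missing length, and both study the Hamilton cycles reachable by repeated local
switches. The second part also needs a case analysis of the switches that can
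fail and a weighted Mantel theorem. The proof below uses none of these
devices and relies on no outside result.

\paragraph{Idea of the proof.}
We follow the plan of the inductive proof of Bondy's theorem usually
attributed to Thomassen (see \cite{Bollobas1978}): find a cycle $C$ of length
$n-1$ and delete the vertex $w$ that it omits. For systems the deletion is
the obstacle. The neighborhood of $w$ varies with the color, so removing $w$
might lower every system degree even when $\delta(w)$ is small.

We get around this by making the same estimate twice. Suppose that a length
$\ell<n-1$ is missing. At first we measure the degree of each vertex of $C$
only in the colors of its two cycle edges. In these colors the deletion
costs little. Enough edges remain to force all colors of $C$ to be movable by
one step in a common direction, and then any path in $C$ can avoid any
prescribed color. With this freedom the estimate applies to all colors at
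once, and shows that $S$ drops by at most $n-1$.

\begin{remark}[Sources of the ingredients]
Lemma~\ref{lem:crossing} is the usual rainbow form of Ore's crossing argument
\cite{Ore1960}. Measuring degrees in the colors of incident cycle edges is an
idea used by Joos and Kim \cite{Joos2020}. The count in
Lemma~\ref{lem:shift} is a reduced form of the shortcut count of
\cite{ChenZhang2026}, which is also our source for shifting colors along an
arc and for the parity observation in Lemma~\ref{lem:boundary}. Repeated
rotation of the colors, the comparison of chords of consecutive spans, and an
estimate like the first one in Lemma~\ref{lem:deletion} appear under Ore's
condition in \cite[Lemma~4.1]{MaGuoLiuHong2026}. Our contribution is the
two-step deletion argument, which makes induction available for
\eqref{eq:main}.
\end{remark}

Section~\ref{sec:missing} draws two consequences of a missing length,
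Section~\ref{sec:induction} carries out the induction, and
Section~\ref{sec:sharpness} recalls the extremal examples.

\section{A missing length: color shifts and rigidity}\label{sec:missing}

We write $e\in G_a$ for $e\in E(G_a)$ and $d_a(v)$ for $d_{G_a}(v)$. For a
vertex set or subgraph $U$, let $d_a(v,U)$ be the number of $G_a$-neighbors
of $v$ in $U$. In this section $\G$ has order $n\ge4$ and a rainbow Hamilton
cycle $C$. We index the vertices and colors by $\Z_n$ so that
\begin{equation}\label{eq:cycle}
  C=v_0v_1\cdots v_{n-1}v_0,\qquad e_i:=v_iv_{i+1}\in G_i\quad(i\in\Z_n).
\end{equation}

\subsection{Crossing and releasing a color}

\begin{lemma}[Crossing]\label{lem:crossing}
Suppose that $\G$ has no rainbow $C_\ell$, where $\ell\ge3$. Let
$P=x_1\cdots x_\ell$ be a path with a rainbow coloring that avoids two
distinct colors $a,b$. Then, for each $1\le j\le\ell-1$, at most one of
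$x_1x_{j+1}\in G_a$ and $x_jx_\ell\in G_b$ holds. Moreover,
\begin{equation}\label{eq:crossing}
  d_a(x_1,P)+d_b(x_\ell,P)
  \le \ell-3+\ind{x_1x_2\in G_a}+\ind{x_{\ell-1}x_\ell\in G_b}.
\end{equation}
\end{lemma}

\begin{proof}
If both held, then $x_1\cdots x_jx_\ell x_{\ell-1}\cdots x_{j+1}x_1$ would be
a rainbow $C_\ell$. Also $x_1x_\ell\notin G_a\cup G_b$, as this edge would
close $P$. Summing the first assertion over $2\le j\le\ell-2$ and adding the
two end edges of $P$ gives \eqref{eq:crossing}.
\end{proof}

The next lemma does not assume \eqref{eq:main}. Its degree condition involves
only two colors at each vertex.

\begin{lemma}[Releasing a color]\label{lem:shift}
Suppose that $\G$ has no rainbow $C_\ell$ for some $3\le\ell<n$, and that
\[
  W:=\sum_{i\in\Z_n}\bigl(d_i(v_i)+d_{i-1}(v_i)\bigr)\ge n^2-1.
\]
Then, for every color $c$, every path in $C$ has a rainbow coloring that
avoids $c$.
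\end{lemma}

\begin{proof}
Put $t=n-\ell$ and $I_i=\{v_{i+1},\ldots,v_{i+t}\}$. The path $P_i=C-I_i$
has $\ell$ vertices, runs from $v_{i+t+1}$ to $v_i$, and avoids the distinct
colors $i+t$ and $i$. By \eqref{eq:crossing},
\begin{equation}\label{eq:inside}
  d_i(v_i,P_i)+d_{i+t}(v_{i+t+1},P_i)
  \le\ell-3+\ind{e_{i-1}\in G_i}+\ind{e_{i+t+1}\in G_{i+t}}.
\end{equation}
For the neighbors outside these paths we have
\begin{equation}\label{eq:outside}
  d_i(v_i,I_i)+d_{i+t+1}(v_{i+t+2},I_{i+1})\le|I_i\cup I_{i+1}|=t+1.
\end{equation}
Indeed, suppose that a vertex $u$ is counted in both terms. Replace the arc
$v_iv_{i+1}\cdots v_{i+t+2}$ of $C$, which has $t+2\le n-1$ edges, by
$v_iuv_{i+t+2}$ in colors $i$ and $i+t+1$. This gives a rainbow $C_\ell$, a
contradiction.

Sum \eqref{eq:inside} and \eqref{eq:outside} over $i\in\Z_n$. Since $V(P_i)$
and $I_i$ partition $V$, the left sides add up to $W$. Hence
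\[
  n^2-1\le W\le n(n-2)+|\{j:e_j\in G_{j+1}\}|+|\{j:e_j\in G_{j-1}\}|,
\]
and one of the last two sets is all of $\Z_n$. By symmetry, assume that
$e_j\in G_{j+1}$ for every $j$.

Let $Q$ be a path in $C$ with edges $e_p,e_{p+1},\ldots,e_q$. If $e_c$ is not
among them, the original coloring avoids $c$. Otherwise recolor
$e_c,\ldots,e_q$ with $c+1,\ldots,q+1$. Color $q+1$ was unused on $Q$, so the
new coloring is rainbow and avoids $c$.
\end{proof}

\subsection{The length \texorpdfstring{$n-1$}{n-1}}

\begin{lemma}[Almost-spanning cycle]\label{lem:boundary}
If $\G$ satisfies \eqref{eq:main} and has no rainbow $C_{n-1}$, then $\G$ is
exceptional.
\end{lemma}

\begin{proof}
\emph{Every member contains $C$.}
Apply \eqref{eq:crossing} to the path $C-v_k$, with $\{a,b\}=\{k-1,k\}$ in
either order. Adding the possible edges to $v_k$, and bounding both
indicators for color $b$ by $1$, we obtain
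\begin{equation}\label{eq:row}
  \delta(v_{k+1})+\delta(v_{k-1})\le d_a(v_{k+1})+d_b(v_{k-1})
  \le n-2+\ind{e_k\in G_a}+\ind{e_{k+1}\in G_a}.
\end{equation}
Thus the integers $\varepsilon_k=n-\delta(v_{k+1})-\delta(v_{k-1})$ are
nonnegative. Their sum is $n^2-2S(\G)\le2$.

Suppose that $e_{i+1}\notin G_i$. Then \eqref{eq:row}, with $a=i$ and
$k\in\{i,i+1\}$, forces $\varepsilon_i=\varepsilon_{i+1}=1$, and all other
$\varepsilon_k$ vanish. In particular $n^2-2S(\G)=2$, so $n$ is even and
\[
  1=\sum_{k\text{ even}}\varepsilon_k
   =\frac{n^2}{2}-2\sum_{j\text{ odd}}\delta(v_j).
\]
This is impossible, because the right side is even. Hence $e_{i+1}\in G_i$
for every $i$. Moving each color one edge forward therefore gives another
rainbow coloring of $C$, to which the same argument applies. By repetition,
every edge of $C$ lies in every member.

\smallskip
\noindent\emph{Counting edges by span.}
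Fix any two distinct colors $a,b$. For $1\le j\le n-1$ and $c\in\{a,b\}$, put
\[
  f_c(j)=|\{i\in\Z_n:v_iv_{i+j}\in G_c\}|,\qquad f(j)=f_a(j)+f_b(j).
\]
Each path $C-v_k$ now has a rainbow coloring avoiding $a$ and $b$. For
$1\le j\le n-2$, Lemma~\ref{lem:crossing} thus allows at most one of
$v_{k+1}v_{k+j+1}\in G_a$ and $v_{k-1}v_{k+j}\in G_b$. Summing over $k$ gives
$f_a(j)+f_b(j+1)\le n$. The same holds with $a$ and $b$ interchanged, so
\begin{equation}\label{eq:span}
  f(j)+f(j+1)\le2n\qquad(1\le j\le n-2).
\end{equation}
Every member has at least $S(\G)/2\ge(n^2-2)/4$ edges, and hence at least
$\lfloor n^2/4\rfloor$. Therefore
\[
  \sum_{j=1}^{n-1}f(j)=2|E(G_a)|+2|E(G_b)|\ge4\lfloor n^2/4\rfloor.
\]

If $n$ were odd, splitting $1,\ldots,n-1$ into consecutive pairs and using
\eqref{eq:span} would give $n^2-1\le n(n-1)$. So $n$ is even. For each odd
$j$, the other $n-2$ indices split into consecutive pairs, whence
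$n^2\le f(j)+n(n-2)$. Thus $f(j)$ takes its largest possible value $2n$ for
odd $j$, and \eqref{eq:span} gives $f(j)=0$ for even $j$. This says that
$G_a=G_b=K_{X,Y}$, where $X$ and $Y$ consist of the vertices with even and
odd indices. As $a,b$ were arbitrary, $\G$ is exceptional.
\end{proof}

\section{The induction: deleting a vertex and a color}\label{sec:induction}

\subsection{The degree condition survives}

\begin{lemma}[Deletion]\label{lem:deletion}
Let $\G$ be a system of order $n=m+1$ satisfying \eqref{eq:main}. Suppose
that $\G$ has a rainbow cycle $C$ of length $m$ but no rainbow $C_\ell$,
where $3\le\ell<m$. Fix a rainbow coloring of $C$, and let $w$ and $*$ be the
vertex and the color that it omits. Then the system $\G'=(G_c-w)_{c\ne*}$ of
order $m$ satisfies
\[
  S(\G')\ge S(\G)-m\ge\frac{m^2-1}{2}.
\]
\end{lemma}

\begin{proof}
The second inequality restates $2S(\G)\ge(m+1)^2-2$. For the first, index the
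vertices and colors of $C$ by $\Z_m$ as in \eqref{eq:cycle}. Throughout,
$\delta$ denotes system degree in $\G$. Put
\[
  T=\{j\in\Z_m:wv_{j-\ell+2}\in G_*\},
  \qquad Q_j=v_{j-\ell+2}v_{j-\ell+3}\cdots v_j.
\]
Since $|T|=d_*(w)\ge\delta(w)$, we have
\begin{equation}\label{eq:loss}
  \sum_{j\in\Z_m}\bigl(\delta(v_j)-\ind{j\notin T}\bigr)
  =S(\G)-\delta(w)-(m-|T|)\ge S(\G)-m.
\end{equation}
We claim that, for all $j,c\in\Z_m$,
\begin{equation}\label{eq:key}
  Q_j\text{ has a rainbow coloring in $\G'$ avoiding }c
  \quad\Longrightarrow\quad
  d_c(v_j,C)\ge\delta(v_j)-\ind{j\notin T}.
\end{equation}
For $j\notin T$ this holds because $w$ is the only vertex outside $C$. For
$j\in T$ we have $wv_j\notin G_c$, since otherwise the $(\ell-1)$-vertex path
$Q_j$ closes through $w$, in colors $c$ and $*$, to a rainbow $C_\ell$. This
proves \eqref{eq:key}.

\smallskip
\noindent\emph{The incident colors.}
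The original coloring of $Q_j$ avoids color $j$. By \eqref{eq:key} and
\eqref{eq:loss},
\[
  \sum_{j\in\Z_m}d_j(v_j,C)\ge S(\G)-m\ge\frac{m^2-1}{2}.
\]
The same argument with $C$ traversed in the opposite direction gives the same
bound for $\sum_j d_{j-1}(v_j,C)$. The two sums total at least $m^2-1$, so
Lemma~\ref{lem:shift} applies to $\G'$ and its Hamilton cycle $C$.

\smallskip
\noindent\emph{All colors.}
By that lemma, the premise of \eqref{eq:key} holds for every $j$ and every
$c$. Taking the minimum over $c$ and using \eqref{eq:loss} again, we get
\[
  S(\G')=\sum_{j\in\Z_m}\min_{c\in\Z_m}d_c(v_j,C)\ge S(\G)-m.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=3$ being trivial. Let $n\ge4$, and
suppose that $\G$ is not exceptional and has no rainbow $C_\ell$ for some
$3\le\ell<n$. Put $m=n-1$. Lemma~\ref{lem:boundary} provides a rainbow $C_m$,
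so $\ell<m$. Take $w$ and $\G'$ as in Lemma~\ref{lem:deletion}. Then $\G'$
satisfies the hypotheses of the theorem at order $m$ and has no rainbow
$C_\ell$. By induction, $m$ is even and all members of $\G'$ equal one graph
$K=K_{X,Y}$ with $|X|=|Y|=m/2$. Every cycle of $K$ is rainbow, so $\ell$ is
odd.

Let $H$ be a rainbow Hamilton cycle of $\G$. The path $H-w$ has an odd number
of edges. Hence either it has an edge $xy$ inside $X$ or inside $Y$, or its
ends $x,y$ lie in different parts. Let $R\subseteq H$ be the edge $xy$ in the
first case and the path $xwy$ in the second. Join $x$ to $y$ by a path in
$K$, of even length $\ell-1$ in the first case and of odd length $\ell-2$ in
the second. Such a path exists, as it needs at most $(\ell+1)/2\le m/2$
vertices from each part. Together with $R$ it forms a cycle of length $\ell$.

Keep the colors that $R$ has in $H$. Every other edge of this cycle lies in
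at least $m>\ell$ members, so the coloring extends greedily to a rainbow
$C_\ell$. This contradiction completes the proof.
\end{proof}

\section{Extremal examples}\label{sec:sharpness}

We recall from \cite{ChenZhang2026} why the statement is best possible for
even $n\ge4$. An exceptional system has a rainbow Hamilton cycle and
$S(\G)=n^2/2$, but no odd cycle. Now remove one edge $e$ from $G_1$ only. Any
Hamilton cycle of $K_{X,Y}$ is still rainbow, since color $1$ can be placed
on an edge other than $e$. The new system has $S(\G)=n^2/2-2$ and is neither
rainbow pancyclic nor exceptional.

\paragraph{Odd order.}
Chen and Zhang ask for the best threshold when $n$ is odd. Our argument does
not lower their bound $(n^2-1)/2$, because Lemma~\ref{lem:deletion} uses that
bound to reach the hypothesis of Lemma~\ref{lem:shift}.

\end{document}
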